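\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{maintheorem}{Theorem}

\newcommand{\re}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\per}{\operatorname{Per}}
\newcommand{\cri}{\operatorname{Crit}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}

\title{An elementary proof of the generic properties of
homoclinic classes for $C^1$ vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Carballo, Morales and Pacifico
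that the homoclinic classes of a generic $C^1$ vector field are maximal
transitive and saturated, vary upper semi-continuously and form no
cycles, together with their criteria for isolation and finiteness.
Only textbook hyperbolic theory is assumed. In particular, no closing or
connecting lemma is quoted. We obtain the required perturbation by
minimizing a function on $\SL(n-1,\re)$ and the number of times a
pseudo-orbit crosses a flow box.
\end{abstract}

\section{Introduction}
\label{s-intro}

We give a simpler proof of the main theorem of Carballo, Morales and
Pacifico \cite{CMP}. That theorem says that the homoclinic classes of a
generic $C^1$ flow share several properties with the basic sets of a
structurally stable one. The earlier proofs known to us import their
hardest step, the $C^1$ connecting lemma. Here that step is simplified
and proved in full, and the deduction of the theorem from it is shortened.

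We first fix the notation. Let $M$ be a closed $n$-manifold and let
$\cX^1(M)$ be the space of its $C^1$ vector fields with the $C^1$
topology. For $X\in\cX^1(M)$ we write $X_t$ for the flow, $\alpha(x)$ and
$\omega(x)$ for the limit sets of $x$, and $\Omega(X)$ for the
nonwandering set. The periodic points form the set $\per(X)$. Adding the
singularities gives the set $\cri(X)$ of {\em critical} points.

Let $\Lambda$ be a compact invariant set. Its stable and unstable sets are
\[
W^s(\Lambda)=\{x:\omega(x)\subset\Lambda\},\qquad
W^u(\Lambda)=\{x:\alpha(x)\subset\Lambda\}.
\]
We call $\Lambda$ {\em saturated} if
$W^s(\Lambda)\cap W^u(\Lambda)=\Lambda$, {\em isolated} if
$\Lambda=\bigcap_{t\in\re}X_t(U)$ for a compact neighborhood $U$ of
$\Lambda$, and {\em $\Omega$-isolated} if $\Omega(X)\setminus\Lambda$ is
closed. It is {\em transitive} if $\Lambda=\omega(x)$ for some
$x\in\Lambda$, and {\em maximal transitive} if moreover it contains each
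transitive set that it meets. It is {\em hyperbolic} if it carries a
continuous invariant splitting $E^s\oplus\re X\oplus E^u$ with $E^s$
uniformly contracted and $E^u$ uniformly expanded. Disjoint compact
invariant sets $\Lambda_0,\dots,\Lambda_{l-1}$, $l\geq1$, form a
{\em cycle} if, with $\Lambda_l=\Lambda_0$, there are points
\begin{equation}
\label{e-cycle}
x_i\in(W^u(\Lambda_i)\setminus\Lambda_i)\cap
(W^s(\Lambda_{i+1})\setminus\Lambda_{i+1}),\qquad 0\leq i<l.
\end{equation}
If $p$ lies on a hyperbolic periodic orbit $\gamma$, its {\em homoclinic
class} $H(p)=H(\gamma)$ is the closure of the set of points where
$W^s(\gamma)$ and $W^u(\gamma)$ meet transversally. It contains $\gamma$.

\begin{maintheorem}[\cite{CMP}]
\label{thA}
Every $X$ in some residual subset of $\cX^1(M)$ has the following
properties.
\begin{enumerate}
\item Each homoclinic class is maximal transitive. Hence two classes are
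equal or disjoint.
\item Each homoclinic class is saturated.
\item The map $p\mapsto H(p)$ is upper semi-continuous on $\per(X)$.
\item For a homoclinic class, being isolated and being $\Omega$-isolated
are equivalent.
\item Each hyperbolic homoclinic class is isolated.
\item Homoclinic classes form no cycle.
\item The homoclinic classes are finite in number exactly when all of them
are isolated and their union is closed.
\end{enumerate}
\end{maintheorem}

The proof in \cite{CMP} quotes Hayashi's connecting lemma \cite{Ha}, its
refinement by Wen and Xia \cite{WX}, and Pugh's general density theorem
\cite{Pu}. For diffeomorphisms, Arnaud \cite{Ar} and Gan and Wen \cite{GW}
deduced from the connecting lemma that the relation $\prec$ of
Section~\ref{s-ls} is generically transitive. Bonatti and Crovisier
\cite{BC} extended the lemma to arbitrary pseudo-orbits and identified
generic homoclinic classes with chain recurrence classes. All these
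arguments rest on two technical ingredients, for which see \cite{Cr}. One
is Pugh's lemma on sequences of linear maps, simplified by Mai \cite{Mai},
which spreads a jump over a long time. The other is Hayashi's selection of
shortcuts, which keeps the resulting perturbations apart.

Our contribution is to replace each ingredient by a short extremal
argument. Pugh's linear lemma becomes the first order condition at a
minimum of $P\mapsto\sum_k\log\|PA_k\|^2$ on $\SL(n-1,\re)$
(Lemma~\ref{l-linear}). The asymptotic behavior of the linear maps plays
no role. For the shortcuts, we allow a jump to be larger when fewer pieces
of orbit pass near it. Shortcuts between interfering jumps preserve this
rule, so a pseudo-orbit obeying it with the fewest crossings has no
interference (Lemma~\ref{l-select}). Successive shortcuts need not be
tracked.

The other ideas are borrowed. The reduction to neutral sets is from
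\cite{CMP}, which builds on \cite{MP}; see also \cite{Ar}. The use of
$\prec$, including the passage through a hyperbolic orbit along its
invariant manifolds, follows \cite{Ar,GW}. The Baire argument with a
countable base is standard, see for instance \cite{GXYZ}. The plan of
tiling a cross-section and taking shortcuts in two rounds comes from
\cite{Ha,Ar,BC}. The normalization in Lemma~\ref{l-linear} is known in
other fields as radial isotropic position \cite{Ty,Ba,Fo}, with a matrix
version in \cite{CI}. We have not seen it used to perturb orbits.

We take for granted the following classical facts. See \cite{PM} for
(H1)--(H4), \cite{PT} for (H5) and \cite{FH} for (H6).
\begin{description}
\item[(H1)] (Kupka--Smale.) For generic $X$ all critical orbits are
hyperbolic.
\item[(H2)] (Stable manifolds.) A hyperbolic critical orbit $\sigma$ has
arbitrarily small compact neighborhoods $B$ containing no other full
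orbit, such that each positive (negative) orbit contained in $B$ lies in
$W^s(\sigma)$ (in $W^u(\sigma)$). A hyperbolic periodic orbit persists
under perturbation, and compact parts of its invariant manifolds vary
continuously in the $C^1$ topology.
\item[(H3)] (Inclination lemma.) For $\sigma$ as above, the positive orbit
of a disc meeting $W^s(\sigma)$ transversally accumulates on every point
of $W^u(\sigma)$.
\item[(H4)] A periodic orbit can be made hyperbolic, and an orbit
homoclinic to a hyperbolic periodic orbit can be made transverse, by an
arbitrarily $C^1$ small perturbation preserving these orbits. (One changes
the derivative of the field normal to the orbit along a short arc.)
\item[(H5)] (Birkhoff--Smale.) Homoclinic classes are transitive.
\item[(H6)] A hyperbolic set $\Lambda$ without singularities is isolated
if it has local product structure, that is, if for nearby $a,b\in\Lambda$
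the local stable manifold of $a$ meets the local unstable manifold of $b$
only in points of $\Lambda$.
\end{description}

Section~\ref{s-ls} contains the topological properties of neutral sets. In
Section~\ref{s-hc} we state the connecting lemma and show that generic
homoclinic classes are neutral. Theorem~\ref{thA} follows in
Section~\ref{s-pr}. The Appendix, which is independent of the rest, proves
the connecting lemma. We assume $n\geq2$, since for $n=1$ every homoclinic
class is a component of $M$ and the theorem is trivial.

\section{Lyapunov stability lemmas}
\label{s-ls}

In this section $X$ is arbitrary. Write $x\prec y$ if there are $x_j\to x$
and $t_j\geq0$ with $X_{t_j}(x_j)\to y$. This relation is closed in
$M\times M$, and it is reversed when $X$ is replaced by $-X$.

\begin{lemma}
\label{l-rel}
\begin{enumerate}
\item If $a\in\alpha(x)$ and $b\in\omega(x)$, then $a\prec x\prec b$.
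\item If $x$ and $y$ lie in one transitive set, then $x\prec y\prec x$.
\item If $x\in\Omega(X)$ and $y=X_s(x)$, $s\in\re$, then
$x\prec y\prec x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) use segments of the orbit of $x$, and for (2) segments of an orbit
whose $\omega$-limit set is the given set. For (3) take $x_j\to x$ and
$t_j\to\infty$ with $X_{t_j}(x_j)\to x$, and use the orbit of $x_j$ over
the time intervals $[0,t_j+s]$ and $[s,t_j]$.
\end{proof}

A compact set $A$ is {\em Lyapunov stable} for $X$ if $x\in A$ and
$x\prec y$ imply $y\in A$. By compactness this agrees with the usual
definition by neighborhoods \cite{BS}. As in \cite{CMP}, a compact
invariant set $\Lambda$ is {\em neutral} if
$\Lambda=\Lambda^+\cap\Lambda^-$ with $\Lambda^\pm$ Lyapunov stable for
$\pm X$. In that case
\begin{equation}
\label{e-convex}
a\prec x\prec b\ \text{ and }\ a,b\in\Lambda
\quad\Longrightarrow\quad x\in\Lambda .
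\end{equation}

\begin{lemma}
\label{l-neutral}
Let $\Lambda$ be neutral.
\begin{enumerate}
\item $\Lambda$ is saturated and contains each transitive set that it
meets.
\item Given a neighborhood $U$ of $\Lambda$, there is an open set
$V\supset\Lambda$ such that $x\in V$ and $x\prec y\prec x$ imply $y\in U$.
\item $\Lambda$ is isolated if and only if it is $\Omega$-isolated.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from \eqref{e-convex} and Lemma~\ref{l-rel}-(1),(2). If
(2) failed, a passage to the limit would give $x\prec y\prec x$ with
$x\in\Lambda$ and $y\notin\Lambda$, against \eqref{e-convex}.

Suppose that $U$ isolates $\Lambda$, and take $V$ from (2). By
Lemma~\ref{l-rel}-(3) the orbit of any point of $\Omega(X)\cap V$ stays in
$U$, so it lies in $\Lambda$. Thus
$\Omega(X)\setminus\Lambda=\Omega(X)\setminus V$ is closed. Conversely, if
$\Omega(X)\setminus\Lambda$ is closed, it misses some compact neighborhood
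$U$ of $\Lambda$. An orbit contained in $U$ has both limit sets in
$\Lambda$, so it lies in $\Lambda$ by (1).
\end{proof}

\begin{prop}
\label{p-cycle}
Transitive neutral sets form no cycle.
\end{prop}

\begin{proof}
Assume \eqref{e-cycle} and write $\Lambda_0=\Lambda^+\cap\Lambda^-$. If
$\Lambda^-$ contains $\Lambda_{i+1}$, then by Lemma~\ref{l-rel} it
contains $x_i$, hence $\alpha(x_i)$, hence $\Lambda_i$. Descending from
$\Lambda_l=\Lambda_0$ we get $x_0\in\Lambda^-$. Also $x_0\in\Lambda^+$,
because $\alpha(x_0)\subset\Lambda^+$. So $x_0\in\Lambda_0$, a
contradiction.
\end{proof}

\section{Homoclinic classes}
\label{s-hc}

This section is devoted to the following result.

\begin{thm}
\label{t-neutral}
There is a residual set $\cR\subset\cX^1(M)$ of fields whose critical
orbits are all hyperbolic, such that for $X\in\cR$:
\begin{enumerate}
\item for every periodic orbit $\gamma$, the sets
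$\Lambda^+=\cl(W^u(\gamma))$ and $\Lambda^-=\cl(W^s(\gamma))$ are Lyapunov
stable for $X$ and $-X$ respectively;
\item $H(\gamma)=\Lambda^+\cap\Lambda^-$, so $H(\gamma)$ is neutral;
\item every nonsingular point of $\Omega(X)$ lies in the closure of the
union of the homoclinic classes.
\end{enumerate}
\end{thm}

We need two lemmas. The first is the connecting lemma, in a form close to
those of \cite{WX,Ar,We}. It is proved in the Appendix. Note that it
allows $p=q$.

\begin{lemma}
\label{l-connect}
For every $X\in\cX^1(M)$ and every neighborhood $\cU$ of $X$ there is
$L>0$ with the following property. Let $x\notin\cri(X)$, let $T$ be a
neighborhood of the arc $X_{[-L,L]}(x)$, and let $U$ be a neighborhood of
$x$. Then $x$ has a neighborhood $V\subset T$ such that, whenever
$p,q\notin T$ and both the positive orbit of $p$ and the negative orbit of
$q$ meet $V$, there are $Y\in\cU$ and $t>0$ with
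\[
Y=X\ \text{ off }T,\qquad Y_t(p)=q,\qquad
Y_{[0,t]}(p)\cap U\neq\emptyset .
\]
\end{lemma}

The second lemma deals with critical points and involves no perturbation.
Note that the points $u$ and $s$ produced in its first two items are not
critical.

\begin{lemma}
\label{l-critical}
Let $\sigma$ be a hyperbolic critical orbit.
\begin{enumerate}
\item If $x\in\sigma$, $y\notin\sigma$ and $x\prec y$, then $u\prec y$ for
some $u\in W^u(\sigma)\setminus\sigma$.
\item If $\gamma\neq\sigma$ is a periodic orbit and $\cl(W^u(\gamma))$
meets $\sigma$, then $\cl(W^u(\gamma))$ contains some
$s\in W^s(\sigma)\setminus\sigma$.
\item $s\prec u$ for all $s\in W^s(\sigma)$ and $u\in W^u(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $B$ as in (H2) with $y\notin B$, and let $x_j\to x$,
$X_{t_j}(x_j)\to y$, $t_j\geq0$. For large $j$ the positive orbit of $x_j$
first reaches $\partial B$ at a time $t_j'<t_j$, and $t_j'\to\infty$
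because $\sigma$ is invariant. A limit point $u\in\partial B$ of
$X_{t_j'}(x_j)$ has its negative orbit in $B$ and satisfies $u\prec y$.

For (2), take $B$ disjoint from $\gamma$ and points $x_j\in W^u(\gamma)$
converging to a point of $\sigma$. Their negative orbits leave $B$, and
the same argument for $-X$ gives $s$. For (3), apply (H3) to arbitrarily
small discs through $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-neutral}]
Let $\cB$ be a countable base of $M$ closed under finite unions. For
$A,G\in\cB$ let $\cG^u(A,G)$, $\cG^s(A,G)$ and $\cG^h(A,G)$ be the sets of
fields having a hyperbolic periodic orbit contained in $A$ whose unstable
manifold, stable manifold or homoclinic class, respectively, meets $G$.
These sets are open by (H2), so their boundaries are closed and nowhere
dense. Let $\cR$ consist of the fields as in (H1) which lie in none of
these boundaries. Then $\cR$ is residual and invariant under
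$X\mapsto-X$. If $X\in\cR$ is outside one of the sets $\cG^*(A,G)$, so is
an open neighborhood of $X$.

Fix $X\in\cR$. For (1) and (2), choose $A\in\cB$ containing $\gamma$ and
no other periodic orbit.

\smallskip
(1) By symmetry we only treat $\Lambda^+$. Let $x\in\Lambda^+$ and
$x\prec y$. First assume $x\notin\cri(X)$, and suppose that some $G\in\cB$
contains $y$ and misses $\Lambda^+$. Then a neighborhood $\cU$ of $X$
misses $\cG^u(A,G)$. The orbit of $x$ misses $\gamma$ and $y$, so we can
apply Lemma~\ref{l-connect} with $U=M$ and a compact $T$ missing $\gamma$
and $y$. As $W^u(\gamma)$ meets $V$, there is $p\in W^u(\gamma)$ whose
positive orbit meets $V$ and whose negative orbit, $p$ included, misses
$T$. As $x\prec y$, there is $q\in G\setminus T$ whose negative orbit
meets $V$. For the resulting field $Y\in\cU$, the orbit $\gamma$ is still
hyperbolic and its unstable manifold contains $p$, hence $q$. So
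$Y\in\cG^u(A,G)$, a contradiction. Thus $y\in\Lambda^+$.

Now let $x$ lie on a critical orbit $\sigma$. Since
$\sigma\subset\Lambda^+$, we may assume $y\notin\sigma$ and take
$u\prec y$ from Lemma~\ref{l-critical}. By the first case it suffices to
show that $u\in\Lambda^+$. This is clear if $\sigma=\gamma$. Otherwise
Lemma~\ref{l-critical} gives a noncritical $s\in\Lambda^+$ with
$s\prec u$, and the first case applies again.

\smallskip
(2) Clearly $H(\gamma)\subset\Lambda^+\cap\Lambda^-$. Let
$x\in\Lambda^+\cap\Lambda^-$ be noncritical, and suppose that some
$G\in\cB$ contains $x$ and misses $H(\gamma)$. An open neighborhood $\cU$
of $X$ misses $\cG^h(A,G)$. Apply Lemma~\ref{l-connect} with $U=G$ and a
compact $T$ missing $\gamma$. Choose $p\in W^u(\gamma)$ as before and
$q\in W^s(\gamma)$ symmetrically. The $Y$-orbit of $p$ is homoclinic to
$\gamma$ and meets $G$. By (H4), $\cU$ meets $\cG^h(A,G)$, a
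contradiction.

If $x\in\Lambda^+\cap\Lambda^-$ lies on a critical orbit
$\sigma\neq\gamma$, take $s\in\Lambda^+$ from Lemma~\ref{l-critical}-(2).
Since $s\prec x$, item (1) gives $s\in\Lambda^-$. So $s\in H(\gamma)$ by
the noncritical case, and $x\in\omega(s)\subset H(\gamma)$.

\smallskip
(3) A periodic point lies in its own class. Let
$x\in\Omega(X)\setminus\cri(X)$, and suppose that some $G\in\cB$ contains
$x$ and meets no class. An open neighborhood $\cU$ of $X$ misses
$\cG^h(M,G)$. Apply Lemma~\ref{l-connect} with $U=G$ and a compact $T$
missing $X_{L+1}(x)$. As $x$ is nonwandering, some $z\in V$ with
$X_{L+1}(z)\notin T$ returns to $V$ at a time greater than $L+1$. Taking
$p=q=X_{L+1}(z)$ gives $Y\in\cU$ with a periodic orbit through $G$. Again
(H4) yields a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thA}}
\label{s-pr}

Let $X\in\cR$. Its homoclinic classes are transitive by (H5) and neutral
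by Theorem~\ref{t-neutral}. Hence items (1), (2) and (4) follow from
Lemma~\ref{l-neutral}, and item (6) from Proposition~\ref{p-cycle}.

For (3), let $U$ be a neighborhood of $H(p)$ and take $V$ from
Lemma~\ref{l-neutral}-(2). If $q\in\per(X)\cap V$, every $y\in H(q)$
satisfies $q\prec y\prec q$. So $H(q)\subset U$.

For (5), let $H$ be a hyperbolic class. Nonsingular points are dense in
$H$ and the splitting is continuous, so $H$ has no singularities. A point
on the stable manifold of $a\in H$ and on the unstable manifold of
$b\in H$ belongs to $W^s(H)\cap W^u(H)=H$. By (H6), $H$ is isolated.

For (7), let $F\subset\Omega(X)$ be the union of the classes. If there are
finitely many, then $F$ is closed. By Theorem~\ref{t-neutral}-(3),
$\Omega(X)\setminus F$ then consists of singularities, which are
hyperbolic and so finite in number. Since the classes are disjoint, each
is $\Omega$-isolated, hence isolated. Conversely, if $F$ is closed and
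each class is isolated, then by (4) the classes partition the compact set
$F$ into relatively open sets. So there are finitely many. \qed

\section{Appendix: the connecting lemma}
\label{s-app}

We now prove Lemma~\ref{l-connect}. Put $d=n-1$. We write $|\cdot|$ for
the Euclidean norm, and $\|A\|^2=\tr(AA^{\top})$ for a matrix $A$. To
surjective linear maps $A_1,\dots,A_N:\re^n\to\re^d$ we associate the
norms
\[
|v|_k=\|A_k\|\,\min\{|w|:A_kw=v\},\qquad v\in\re^d .
\]
They come from inner products and satisfy $|v|\leq|v|_k$. Their closed
balls are denoted by $B_k(z,\rho)$.

\begin{lemma}
\label{l-linear}
After replacing each $A_k$ by $PA_k$, for one suitable $P\in\SL(d,\re)$,
the following holds. For all $a,b\in\re^d$ there are points
$a=a_0,a_1,\dots,a_N=b$ with
\[
|a_k-a|\leq|b-a|\qquad\text{and}\qquad
|a_k-a_{k-1}|_k\leq\frac dN\,|b-a| .
\]
\end{lemma}

\begin{proof}
Each $A_k$ has a right inverse, so $\|PA_k\|\geq c\|P\|$ for some $c>0$.
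Hence $P\mapsto\sum_k\log\|PA_k\|^2$ attains a minimum on $\SL(d,\re)$.
After the replacement, the minimum is at the identity $I$. Put
\[
S_k=\frac dN\,\frac{A_kA_k^{\top}}{\|A_k\|^2}.
\]
Differentiating along $P=\exp(tE)$ gives $\tr(E\sum_kS_k)=0$ whenever
$\tr E=0$. So $\sum_kS_k$ is a scalar matrix of trace $d$, that is,
$\sum_kS_k=I$.

Let $v=b-a$ and $a_k=a+(S_1+\dots+S_k)v$. The first inequality holds
because the symmetric matrix $S_1+\dots+S_k$ lies between $0$ and $I$. The
second holds because
$|S_kv|_k\leq\frac dN|A_k^{\top}v|/\|A_k\|\leq\frac dN|v|$.
\end{proof}

\paragraph{Cells.}
Given an open ball $D\subset\re^d$ centered at $0$, put
$r(z)=\frac14\dist(z,\re^d\setminus D)$. We use a Whitney partition of
$D$. Translate the grid of half-open dyadic cubes so that $0$ lies on no
face. A {\em cell} is a maximal cube $Q$ of the grid such that
$\diam Q\leq r$ on $Q$. The cells partition $D$, and maximality gives
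$r\leq3\diam Q$ on $Q$. A cell containing a point within $3r(z)$ of
$z\in D$ therefore has diameter between $r(z)/12$ and $2r(z)$. Comparing
volumes, there are at most $m$ such cells, where $m$ depends only on $d$.

\paragraph{Constants.}
Cover $M$ by the interiors of finitely many closed coordinate balls.
Multiplying $X$ and $\cU$ by a small positive constant only rescales time.
So we may assume that $X$ is $1$-Lipschitz in each ball and that every arc
$X_{[-1,1]}(y)$ lies in the interior of one of them. Call a $C^1$ field
{\em $\epsilon$-small} if it is supported in one of the balls and has
$C^1$ norm less than $\epsilon$ in its coordinates. Fix $\epsilon\in(0,1]$
such that $X+\sum Z_i\in\cU$ for every finite family of $\epsilon$-small
fields $Z_i$ with disjoint supports. Set
\[
K=100/\epsilon,\qquad N=\lceil 2d\,(3K)^{m+1}\rceil,\qquad L=N+1 .
\]

\paragraph{The flow box.}
Let $x$, $T$ and $U$ be as in Lemma~\ref{l-connect}. Identify a small
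cross-section $\Sigma$ through $x$ with a neighborhood of $0$ in $\re^d$,
with $x$ corresponding to $0$. Since $x$ is not critical,
$\Phi(t,z)=X_t(z)$ is a $C^1$ diffeomorphism from $(-2,N+2)\times\Sigma$
onto an open set. Denote its inverse by $(\tau,\pi)$. For $1\leq k\leq N$
let $x_k=X_k(x)$, fix a coordinate ball whose interior contains
$X_{[-1,1]}(x_k)$, and let $A_k=D\pi(x_k)$ in these coordinates. Change
the coordinates of $\Sigma$ linearly so that the conclusion of
Lemma~\ref{l-linear} holds.

Finally, take an open ball $D\subset\Sigma\cap U$ centered at $0$, so
small that $\Theta=\Phi([-1,N+1]\times D)$ lies in $T$ and the next lemma
applies. That lemma is the usual bump function perturbation. We include
the computation to show that $K$ does not depend on $N$.

\begin{lemma}
\label{l-push}
The following holds if $D$ is small enough. Let $1\leq k\leq N$, $\rho>0$,
$B=B_k(z,K\rho)\subset D$ and $a,b\in B_k(z,\rho)$. Then there is an
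$\epsilon$-small field $Z$, supported in
$\Phi((k-\frac12,k+\frac12)\times B)$, such that an orbit segment of $X+Z$
runs from $\Phi(k-\frac12,a)$ to $\Phi(k+\frac12,b)$ inside
$\Phi([k-\frac12,k+\frac12]\times B)$.
\end{lemma}

\begin{proof}
Work in the coordinates chosen at $x_k$. The statement is unchanged when
$|\cdot|_k$ is multiplied by a constant, so in this proof we drop the
factor $\|A_k\|$ from its definition. All limits are taken as $D$ shrinks,
and they are uniform in $z,\rho,a,b$.

The map $\pi$ is constant along the flow, and $X_t$ expands by at most
$e^{1/2}<2$ for $|t|\leq\frac12$. Hence
\begin{equation}
\label{e-pi}
|D\pi(y)w|_k\leq2|w|\qquad\text{for $y$ near }X_{[-1/2,1/2]}(x_k).
\end{equation}
The restriction of $A_k$ to $X(x_k)^\perp=(\ker A_k)^\perp$ is an isometry
onto $(\re^d,|\cdot|_k)$. By the inverse function theorem, $a=\pi(a^*)$
and $b=\pi(b^*)$ for points $a^*,b^*\to x_k$ of $x_k+X(x_k)^\perp$ with
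$|a^*-b^*|\leq2|a-b|_k\leq4\rho$. For $|t|\leq\frac12$ put
$\xi(t)=X_t(a^*)$ and $\eta(t)=X_t(b^*)$, so that $|\eta-\xi|\leq8\rho$.

Fix a smooth $g:\re\to[0,1]$ with $|g'|\leq2$, equal to $0$ for
$t\leq-\frac13$ and to $1$ for $t\geq\frac13$. Consider the curve
$c=\xi+g\,(\eta-\xi)$ and its defect
\[
h=c'-X(c)=g'\,(\eta-\xi)+(1-g)\,(X(\xi)-X(c))+g\,(X(\eta)-X(c)).
\]
Then $|h|\leq24\rho$, and $h=0$ for $|t|\geq\frac13$. Orbits of a $C^1$
field are $C^2$ curves, and $\xi$, $\eta$, $c$ converge in $C^2$ to
$t\mapsto X_t(x_k)$. So $h\to0$ and $\tau(c(t))\to k+t$ in $C^1$. Thus
$\tilde h=h\circ(\tau\circ c)^{-1}$, extended by zero, is supported in
$(k-\frac12,k+\frac12)$ and tends to $0$ in $C^1$. Define
\[
Z(y)=g\Big(\frac23-\frac{|\pi(y)-z|_k}{K\rho}\Big)\,\tilde h(\tau(y)).
\]
This field is $C^1$ and has the required support. By \eqref{e-pi} its
$C^1$ norm is at most $\frac{4}{K\rho}\cdot24\rho+o(1)<\epsilon$. Again by
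\eqref{e-pi}, $|\pi(c)-z|_k\leq17\rho\leq K\rho/3$, so $Z(c)=h$. Therefore
$c$ is an orbit segment of $X+Z$. It passes from the line $\pi=a$ to the
line $\pi=b$, and $\tilde h(\tau)$ vanishes before and after this passage.
\end{proof}

\paragraph{Chains.}
Let $V=\Phi((-1,1)\times Q_0)$, where $Q_0$ is the interior of the cell
containing $0$, and let $p,q$ be as in Lemma~\ref{l-connect}.

A {\em chain} is a path from $p$ to $q$ which meets $\Theta$ and consists
of finitely many forward orbit segments of $X$, of positive length,
separated by jumps. A jump goes from $\Phi(k,a)$ to $\Phi(k,b)$, where
$k\in\{0,\dots,N\}$ and $a,b\in D$. Each visit of the chain to
$\Phi(\{k\}\times D)$ is a {\em crossing of level $k$}. We record it as
the pair $(a,b)$ of its arrival and departure points, with $a=b$ if there
is no jump. As $p,q\notin\Theta$, a chain makes finitely many passages
through $\Theta$, and each of them crosses the levels $0,\dots,N$ in
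order.

If $(a,b)$ precedes $(a',b')$ at the same level, we may jump from $a$
straight to $b'$ and discard the part in between. This {\em shortcut}
gives a chain with fewer crossings and with no new arrival points.

Given a chain, $1\leq k\leq N$ and $z\in D$, let $\nu_k(z)$ be the number
of crossings $(a,b)$ of level $k$ with $|a-z|\leq r(z)$, and put
\[
\rho_k(z)=(3K)^{-1-\nu_k(z)}\,r(z).
\]
Note that $3K\rho_k(z)\leq r(z)$, so $B_k(z,K\rho_k(z))\subset D$. We call
$z$ a {\em center} of a crossing $(a,b)$ of level $k$ if
$a,b\in B_k(z,\rho_k(z))$. A chain is {\em good} if it has no jump at
level $0$ and each crossing of positive level has a center.

\begin{lemma}
\label{l-select}
Good chains exist. In a good chain with the fewest crossings, if $z,z'$
are centers of two different crossings of the same level $k\geq1$, then
$B_k(z,K\rho_k(z))$ and $B_k(z',K\rho_k(z'))$ are disjoint.
\end{lemma}

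\begin{proof}
Consider the chains which jump only at level $0$ and only between points
of the same cell. The hypothesis on $p$ and $q$ provides one, with at most
one jump, inside $Q_0$. Take such a chain with the fewest crossings. It
has at most one crossing of level $0$ in each cell, since otherwise a
shortcut would apply.

For each of these crossings $(a,b)$ we have $|b-a|\leq r(a)$. Take
$a_0,\dots,a_N$ from Lemma~\ref{l-linear}; they lie within $r(a)$ of $a$,
hence in $D$. In the corresponding passage through $\Theta$, replace the
jump at level $0$ by the jumps $(a_{k-1},a_k)$ at the levels
$k=1,\dots,N$. We claim that $z=a_{k-1}$ is a center of $(a_{k-1},a_k)$ in
the resulting chain. If the passage coming from $(a',b')$ is counted in
$\nu_k(z)$, then
\[
|a'-z|\leq r(a')+r(z)\leq2r(z)+\tfrac14|a'-z|,
\]
so $|a'-z|\leq3r(z)$. The points $a'$ lie in different cells, hence
$\nu_k(z)\leq m$. Since $r(z)\geq\frac34r(a)$, the choice of $N$ gives
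\[
|a_k-z|_k\leq\frac dN\,r(a)\leq(3K)^{-1-m}\,r(z)\leq\rho_k(z).
\]
This proves the claim, so the resulting chain is good.

Now take a good chain with the fewest crossings. Suppose that the two
balls in the statement meet, the crossings being $(a,b)$ and, later,
$(a',b')$. Choose $w\in\{z,z'\}$ with the larger value $\rho=\rho_k(w)$.
Then $|z-z'|_k\leq2K\rho$, and so
\[
a,\ a',\ b'\in B_k(w,3K\rho).
\]
In particular $|a'-w|\leq r(w)$, so the arrival at $a'$ is counted in
$\nu_k(w)$. Perform the shortcut. None of the functions $\nu_j$ increases,
so the unchanged crossings keep their centers. The arrival at $a'$
disappears, so $\nu_k(w)$ drops and the new value of $\rho_k(w)$ is at
least $3K\rho$. Thus $w$ is a center of the new crossing $(a,b')$. We have
obtained a good chain with fewer crossings, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-connect}]
Take a good chain with the fewest crossings. For each crossing of level
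$k\geq1$ choose a center $z$ and apply Lemma~\ref{l-push} with
$\rho=\rho_k(z)$. Let $Y$ be the sum of $X$ and all the fields so
obtained. By Lemma~\ref{l-select} the boxes
$\Phi((k-\frac12,k+\frac12)\times B)$ of different crossings are disjoint.
Hence $Y\in\cU$, $Y=X$ off $T$, and each segment given by
Lemma~\ref{l-push} is an orbit segment of $Y$.

Substitute each of these segments for the part of the chain from
$\Phi(k-\frac12,a)$ to $\Phi(k+\frac12,b)$ around the corresponding
crossing. The rest of the chain has no jumps and avoids all the boxes, so
it also follows $Y$. The result is an orbit segment of $Y$, of positive
length, from $p$ to $q$. It meets $\Phi(\{0\}\times D)\subset U$.
\end{proof}

\end{document}
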